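\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,slashed,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbf{B}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\tg}{\widetilde{g}}
\newcommand{\sg}{\slashed{g}}
\newcommand{\tp}{\widetilde{\partial}}
\newcommand{\spa}{\slashed{\partial}}
\newcommand{\up}{\underline{\partial}}
\newcommand{\pp}{\pmb{\partial}}
\newcommand{\sV}{\slashed{V}}
\newcommand{\sO}{\slashed{\Omega}}
\newcommand{\sS}{\slashed{S}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\Q}{\mathscr{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hy}{\mathcal{H}}
\newcommand{\Sp}{\mathcal{S}}
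\newcommand{\tS}{\widetilde{\Sigma}}
\newcommand{\uN}{\underline{N}}
\newcommand{\uH}{\underline{H}}
\newcommand{\uu}{\underline{u}}
\newcommand{\uU}{\underline{U}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\tdiv}{\operatorname{div}_{\widetilde{\Sigma}}}
\newcommand{\sdiv}{\operatorname{div}_{\mathcal{S}}}
\newcommand{\hdiv}{\operatorname{div}_{\mathcal{H}}}

\begin{document}

\title[A short proof of the localized integral identities]{A short proof of the localized integral identities for $3D$ compressible Euler flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abbrescia and Speck found weighted integral identities for the $3D$ compressible Euler equations that control the first derivatives of the specific vorticity and of the entropy gradient on compact spacetime regions. The error terms on the lateral boundary contain only tangential derivatives, even when that boundary is acoustically null. We give a short, self-contained proof of these identities and of the structure of their error terms. The main point is that the exterior derivative of the specific vorticity one-form equals a multiple of the modified curl plus wedge products containing the differentials of the velocity and of the sound speed. Its restriction to any hypersurface is therefore free of transversal derivatives, and no frame decomposition is needed. The remaining steps are two pointwise divergence identities. They require only that the lateral boundary be transversal to the time slices and to the flow, so a single argument covers spacelike boundaries, null boundaries, and double-null regions.
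\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{S:INTRO}

A compressible fluid supports two kinds of propagation. Sound travels along the null cones of a Lorentzian metric, while vorticity and entropy are carried by the fluid particles. Christodoulou's work on shock formation \cite{Ch} showed how much the geometry of this metric reveals about irrotational, isentropic flow. Luk and Speck \cite{LS} and Speck \cite{Sp} opened the way to general flows by rewriting the equations as wave equations coupled to a div-curl-transport system. In that system, the specific vorticity $\Omega$ and the entropy gradient $S$ are one derivative smoother than their transport equations suggest.

This gain comes from an elliptic identity, and it does not localize automatically. On a bounded region the identity leaves a boundary integral that is as singular as the quantity to be estimated. Abbrescia and Speck \cite{AS} proved that, after an integration in time, this integral has a good sign up to errors that the wave and transport fluxes control. The purpose of this paper is to give a simpler proof of their result. Theorem~\ref{T:ROUGH} summarizes it, and Theorems~\ref{T:STRUCTURE}, \ref{T:MAIN} and \ref{T:DOUBLENULL} are the precise statements.

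\begin{quote}
Starting from the first-order Euler equations, we prove the main theorem of \cite{AS}, the tangential structure of its boundary terms, and its double-null version. The equation of state, the acoustical time function and the weight are all arbitrary.
\end{quote}

The proof has the following features.
\begin{itemize}
\item (\textbf{The main cancellation is a wedge product}). The hardest step in \cite{AS} is to show that a certain boundary term coupling vorticity to entropy contains no transversal derivatives. We write this term as a wedge product with $dv$, which makes the claim immediate.
\item (\textbf{One argument for all regions}). We never use the causal character of the lateral boundary. The null case needs no separate treatment, and the double-null identities follow by listing four faces.
\item (\textbf{The same identities}). Our error terms are shorter formulas for the same functions as in \cite{AS}. Appendix~\ref{A:COMPARISON} checks this and records some misprints. No result of \cite{AS} is used in our proofs.
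\end{itemize}

\subsection{Notation and the first-order equations}
\label{SS:NOTATION}
We use Cartesian coordinates $(x^0=t,x^1,x^2,x^3)$. Greek indices run over $0,\dots,3$ and Latin indices over $1,2,3$. Repeated indices are summed, and for Latin indices this holds regardless of their position. Vectorfields act on Cartesian components: if $Y$ and $V$ are vectorfields, then $YV$ has components $Y^\alpha\partial_\alpha V^\beta$. We write $\pp$ for the Cartesian spacetime gradient. A vectorfield $V$ is \emph{spatial} if $V^0=0$. The symbols $\dv$, $\curl$, $\nabla$ and $\times$ denote the Euclidean operations on $\mathbb{R}^3$, and $\epsilon$ is the antisymmetric symbol, with $\epsilon_{123}=\epsilon_{0123}=1$.

Let $\varrho=\bar\varrho e^{\rho}>0$ be the density, where $\bar\varrho>0$ is a constant. Let $v$ be the velocity, $s$ the entropy, and $\Psi:=(\rho,v,s)$. The pressure is a given smooth function $p(\varrho,s)$, and we assume that the sound speed $c:=\sqrt{\partial p/\partial\varrho}$ is positive. We write $p_{;s}$ for $\partial p/\partial s$ at fixed density. With $\B:=\partial_t+v^a\partial_a$, the compressible Euler equations are
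\begin{equation}\label{E:EULER}
\B\rho=-\dv v,\qquad
\B v=-\varrho^{-1}\nabla p=-c^2\nabla\rho-\varrho^{-1}p_{;s}\nabla s,\qquad
\B s=0 .
\end{equation}
The specific vorticity and the entropy gradient are the spatial vectorfields
\[
\Omega:=e^{-\rho}\curl v,\qquad S:=\nabla s .
\]
All solutions, hypersurfaces and weights are assumed to be smooth.

\subsection{Informal description of the regions}
Causal notions refer to the acoustical metric $\g$ in \eqref{E:METRIC}. Two classes of compact regions $\M$ are treated in \cite{AS}. A region of the first class is foliated by spacelike level sets of a time function $\tau\in[0,T]$. Its lateral boundary $\Hy$ is spacelike or null, the fluid flows out through $\Hy$, and $\Hy$ meets the level sets in surfaces $\Sp_\tau$. A region of the second class is bounded by four null hypersurfaces. Both are special cases of the regions in Definition~\ref{D:REGION}.

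\subsection{A schematic statement of the result}
The modified variables $\mathcal{C}$ and $\mathcal{D}$ below, defined in \eqref{E:MODIFIED}, are versions of $\curl\Omega$ and $\dv S$. They satisfy transport equations with good source terms \cite{Sp}.

\begin{theorem}[The identities of Abbrescia and Speck, rough form]\label{T:ROUGH}
Consider a solution of \eqref{E:EULER} on a region of the first class. Let $V\in\{\Omega,S\}$, and let $\sV$ be the projection of $V$ onto $\Sp_\tau$. There is a positive definite quadratic form $\Q[V]$ in $\pp V$ such that, up to explicit positive factors,
\[
\int_{\M}\Q[V]+\int_{\Sp_T}|\sV|^2
=\int_{\Sp_0}|\sV|^2+\int_{\M}\mathrm{Bulk}+\int_{\Hy}\mathrm{Lateral}.
\]
\begin{itemize}
\item The bulk terms are at most linear in $\pp V$, and at most quadratic in $\pp\Psi$, $\mathcal{C}$, $\mathcal{D}$ and the first derivatives of the unit normal to the level sets.
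\item The lateral terms contain $\Omega$, $S$ and $\mathcal{C}$ undifferentiated. They contain derivatives of $\Psi$ and of the geometry only in directions tangent to $\Hy$.
\end{itemize}
The identity holds with an arbitrary weight, and it has an analog on double-null regions.
\end{theorem}

\subsection{Earlier work}
Theorem~\ref{T:ROUGH} and its precise forms are due to Abbrescia and Speck \cite[Theorems~1.2, 7.2, 8.1 and 10.6]{AS}. Our references to \cite{AS} are to the arXiv version of March 2020. From that paper we take the form $\Q$, the current $J$ in \eqref{E:J}, and the plan for the boundary term: integrate by parts on $\Sp_\tau$, use $\g(V,\B)=0$ to trade the normal for a tangential direction, and integrate in $\tau$. Our Lemmas~\ref{L:BULK} and \ref{L:BOUNDARY} are condensed versions of their Lemmas~4.7 and 4.8. The variables $\mathcal{C}$ and $\mathcal{D}$ and the equations of Lemma~\ref{L:TRANSPORT} come from \cite{LS,Sp}.

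Abbrescia and Speck later developed variants of the identities in order to construct the singular boundary \cite[Section~21]{AS22} and the Cauchy horizon \cite{AS26} of shock-forming solutions. Section~30 of \cite{AS26} establishes a boundary structure for the top-order vorticity. Those works also handle commutators and the degeneracies at the shock, which we do not consider.

The general tools we use are classical. Boundary integration by parts in the Hodge identity can be found in \cite[Section~3.1]{Gr}, and the use of differential forms for vorticity is described in \cite{BF}. The antisymmetric null forms of Klainerman \cite{Kl} are the components of wedge products of differentials, and their tangential structure has the same origin as the one below. To our knowledge, the wedge formula \eqref{E:AOMEGA} and its use here are new.

\subsection{Key ideas in the proof}
The Hodge identity on a level set of $\tau$ leaves the boundary term $\g(Z,J)$, where $Z$ is the outer normal to $\Sp_\tau$ in the level set. If $\B$ is transversal to $\Hy$, there is a unique function $z$ such that $X:=z\B-Z$ is tangent to $\Hy$. Since $V$ is orthogonal to $\B$, we have $\g(V,Z)=-V_\flat(X)$, where $V_\flat$ is the one-form dual to $V$. The product rule then gives
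\[
\g(Z,J)=-\hdiv\big(|\sV|^2X+\g(V,Z)\sV\big)+2\,dV_\flat(X,\sV)+(\text{no derivatives of }V).
\]
The divergence integrates to the terms on $\Sp_0$ and $\Sp_T$. Everything therefore depends on the restriction of $dV_\flat$ to $\Hy$.

In \cite[Section~5]{AS}, this restriction is analyzed by splitting each derivative into transversal and tangential parts. The transversal parts are converted to $\B\rho$ by the Euler equations, and the coefficient of $\B\rho$ is computed as a Gram determinant. It vanishes when $\Hy$ is null, and in the spacelike case the equations are used again to eliminate $\B\rho$.

We avoid these steps. With $\theta^k:=dx^k-v^kdt$, we have $c^2S_\flat=ds$ and
\begin{equation}\label{E:INTROWEDGE}
d(c^2\Omega_\flat)=e^{\rho}\star\mathcal{C}+2\Omega^a\,dt\wedge dv^a-\chi\,\epsilon_{ijk}S^j\,dv^i\wedge\theta^k ,
\end{equation}
where $\chi$ is a function of $(\rho,s)$ and $\star$ is an algebraic operation. When a wedge product with $dv^i$ is evaluated on two vectors, $v^i$ is differentiated only along those vectors. This is the cancellation, and it holds on every hypersurface.

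\subsection{Outline}
\begin{itemize}
\item Sections~\ref{S:EQUATIONS} and \ref{S:REGIONS} set up the equations and the regions.
\item Section~\ref{S:DIVERGENCE} proves the coerciveness of $\Q$ and the two divergence identities.
\item Section~\ref{S:WEDGE} proves \eqref{E:INTROWEDGE}, and Section~\ref{S:STRUCTURE} reads off the structure of the boundary terms.
\item Section~\ref{S:MAIN} proves the main theorem, and Section~\ref{S:DOUBLENULL} specializes it to double-null regions.
\item Appendix~\ref{A:COMPARISON} matches our formulas with those of \cite{AS}.
\end{itemize}

\section{The acoustical metric and the div-curl-transport equations}
\label{S:EQUATIONS}

\subsection{The acoustical metric}
We define
\begin{equation}\label{E:METRIC}
\theta^a:=dx^a-v^adt,\qquad \g:=-dt\otimes dt+c^{-2}\,\theta^a\otimes\theta^a .
\end{equation}
The coframe $(dt,\theta^a)$ is dual to the frame $(\B,\partial_a)$, so for any function $f$,
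\begin{equation}\label{E:DF}
df=(\B f)\,dt+(\partial_af)\,\theta^a .
\end{equation}
Greek indices are lowered and raised with $\g$, and $Y_\flat:=\g(Y,\cdot)$. From \eqref{E:METRIC},
\begin{equation}\label{E:FLAT}
\B_\flat=-dt,\qquad \g(\B,\B)=-1,\qquad
V_\flat=c^{-2}V^a\theta^a\ \text{ and }\ \g(V,\B)=0\quad\text{for spatial }V .
\end{equation}

\subsection{The modified variables and the equations}
We set $\chi:=e^{-2\rho}c^{-2}p_{;s}/\bar\varrho$ and, following \cite{LS,Sp},
\begin{equation}\label{E:MODIFIED}
\mathcal{C}:=e^{-\rho}\big\{\curl\Omega+\chi\,(S^a\partial_av-S\dv v)\big\},\qquad
\mathcal{D}:=e^{-2\rho}\big\{\dv S-S^a\partial_a\rho\big\}.
\end{equation}

\begin{lemma}[Transport and divergence equations]\label{L:TRANSPORT}
For a solution of \eqref{E:EULER} and $V\in\{\Omega,S\}$, we have $\B V=\mathfrak{B}_{(V)}$ and $\dv V=\mathfrak{d}_{(V)}$, where
\begin{align*}
\mathfrak{B}_{(\Omega)}&:=\Omega^a\partial_av-\chi\,(\B v)\times S,&
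\mathfrak{d}_{(\Omega)}&:=-\Omega^a\partial_a\rho,\\
\mathfrak{B}_{(S)}&:=-S^a\partial_av+e^{\rho}\,\Omega\times S,&
\mathfrak{d}_{(S)}&:=e^{2\rho}\mathcal{D}+S^a\partial_a\rho .
\end{align*}
\end{lemma}

\begin{proof}
Let $\omega:=\curl v$. The curl of the momentum equation is
\[
\B\omega=\omega^a\partial_av-\omega\dv v+\varrho^{-1}p_{;s}\nabla\rho\times S .
\]
Using $\B\rho=-\dv v$ and $(\B v)\times S=-c^2\nabla\rho\times S$, we obtain the equation for $\B\Omega$. The gradient of $\B s=0$ gives $\B S^i=-S^a\partial_iv^a$. This equals $\mathfrak{B}_{(S)}^i$ because
\begin{equation}\label{E:ANTISYM}
\partial_av^i-\partial_iv^a=\epsilon_{aik}\,e^{\rho}\Omega^k .
\end{equation}
The divergence equations restate $\dv\omega=0$ and the definition of $\mathcal{D}$.
\end{proof}

\section{The spacetime regions and their geometry}
\label{S:REGIONS}

\subsection{The regions}
Let $\tau$ be an \emph{acoustical time function}, meaning that its gradient is timelike and $\B\tau>0$.

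\begin{definition}[Admissible regions]\label{D:REGION}
A compact four-dimensional manifold with corners $\M\subset\mathbb{R}^{1+3}$ is \emph{admissible} if $\partial\M$ consists of finitely many faces, which meet only along their boundaries, and each face either lies in a level set of $\tau$ or is a lateral face. A \emph{lateral face} $\Hy$ has the following two properties.
\begin{enumerate}
\item It is transversal to the level sets of $\tau$, and it is foliated by the closed surfaces $\Sp_{\tau'}:=\Hy\cap\{\tau=\tau'\}$, $\tau'\in[\tau_-,\tau_+]$. We write $\Sp^{\pm}:=\Sp_{\tau_\pm}$.
\item It is transversal to $\B$.
\end{enumerate}
\end{definition}

For all but finitely many $\tau'$, the slice $\tS_{\tau'}:=\M\cap\{\tau=\tau'\}$ is a compact manifold whose boundary is the disjoint union of the surfaces $\Sp_{\tau'}$ of the lateral faces.

\subsection{The slices}
Let $n$ be the future-directed unit normal to the slices. We define
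\[
q:=\frac{1}{n\tau},\qquad \nu:=\frac{1}{n^0},\qquad K:=\nu\B-n,\qquad
\tg^{\alpha\beta}:=\g^{\alpha\beta}+n^\alpha n^\beta,\qquad
\tp_\alpha:=\partial_\alpha+n_\alpha n .
\]
Here $q,\nu>0$, and $\tp_\alpha$ is the orthogonal projection of $\partial_\alpha$ onto the slices. Since $\g(\B,n)=-n^0$, the vectorfield $K$ is tangent to the slices and $\g(K,K)=1-\nu^2<1$. We write $\langle\cdot,\cdot\rangle_{\tg}$ and $|\cdot|_{\tg}$ for full contractions with $\tg$. For example, $|M|_{\tg}^2=\tg^{\alpha\gamma}\tg^{\beta\delta}M_{\alpha\beta}M_{\gamma\delta}$.

\subsection{The lateral faces}
On a lateral face $\Hy$, let $Z$ be the outer unit normal to $\Sp_{\tau'}$ in $\tS_{\tau'}$. We define
\[
\sg^{\alpha\beta}:=\tg^{\alpha\beta}-Z^\alpha Z^\beta,\qquad
\spa_\alpha:=\tp_\alpha-Z_\alpha Z,\qquad
\sV:=V^\alpha\spa_\alpha,\qquad V_Z:=\g(V,Z),
\]
so that $\sV^\alpha=\sg^{\alpha\beta}V_\beta$ and $|\sV|^2=\sg^{\alpha\beta}V_\alpha V_\beta$. Both $\B$ and $Z$ are transversal to $\Hy$. Hence there is a unique function $z$, which vanishes nowhere, such that
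\begin{equation}\label{E:X}
X:=z\B-Z\quad\text{is tangent to }\Hy .
\end{equation}
If $\Hy$ is a regular level set of $f$, then $z=Zf/\B f$. In particular, $z>0$ exactly when $\B$ points out of $\M$. We set
\[
\phi:=X\tau=z\,\B\tau,\qquad \up f:=(Xf,\spa_0f,\dots,\spa_3f).
\]
Since $\phi\neq0$, the array $\up f$ comprises all derivatives of $f$ tangent to $\Hy$.

A region of the \emph{first class} is bounded by $\tS_0$, $\tS_T$ and a single face $\Hy$ with property (1), which is spacelike or null. Let $\uN$ be its normal with $\uN t=1$. One also assumes $-\g(Z,\uN)>0$. These conditions are part of the hypotheses of \cite[Sections~1.3 and 3]{AS}. Such a region is admissible, because a timelike vector is transversal to every spacelike or null hypersurface. Moreover, $\g(X,\uN)=0$ gives
\begin{equation}\label{E:ZPOSITIVE}
z=-\g(Z,\uN)>0 .
\end{equation}

\subsection{Volume forms and divergences}
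We write $d\varpi_{\g}$, $d\varpi_{\tg}$ and $d\varpi_{\sg}$ for the metric measures on $\M$, $\tS_{\tau'}$ and $\Sp_{\tau'}$. The coarea formula reads
\begin{equation}\label{E:COAREA}
d\varpi_{\g}=q\,d\varpi_{\tg}\,d\tau .
\end{equation}
With $\mathbf{D}$ the Levi-Civita connection of $\g$, the traces of $\mathbf{D}Y$ over $\tS_{\tau'}$ and $\Sp_{\tau'}$ are
\begin{equation}\label{E:DIVS}
\tdiv Y=\tp_\alpha Y^\alpha+\tfrac12\tg^{\alpha\beta}\,Y\g_{\alpha\beta},\qquad
\sdiv Y=\spa_\alpha Y^\alpha+\tfrac12\sg^{\alpha\beta}\,Y\g_{\alpha\beta}.
\end{equation}
When $Y$ is tangent to the submanifold, these are the Riemannian divergences.

We give $\Hy$ the measure $d\varpi_{\sg}\,d\tau$, and we let $\hdiv$ denote the divergence with respect to this measure. For $Y$ tangent to $\Hy$, Stokes' theorem gives
\begin{equation}\label{E:STOKESH}
\int_{\Hy}\hdiv Y\,d\varpi_{\sg}\,d\tau
=\int_{\Sp^+}Y\tau\,d\varpi_{\sg}-\int_{\Sp^-}Y\tau\,d\varpi_{\sg}.
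\end{equation}
If $Y\tau$ is constant, then the flow of $Y$ preserves $d\tau$ and maps leaves to leaves. The first variation of area then gives $\hdiv Y=\sdiv Y$. This applies to vectorfields tangent to the leaves, and also to $X/\phi$, so that
\begin{equation}\label{E:DIVX}
\hdiv X=\phi^{-1}X\phi+\phi\,\sdiv(X/\phi).
\end{equation}

\section{The coercive quadratic form and two divergence identities}
\label{S:DIVERGENCE}

In this section, $V$ is an arbitrary spatial vectorfield, and the Euler equations are not used.

\subsection{The quadratic form}
We define
\[
M_{\alpha\beta}:=\g_{\beta\gamma}\,\partial_\alpha V^\gamma,\qquad
\mathfrak{a}:=K_\alpha KV^\alpha=M(K,K),\qquad
\Q[V]:=|M|_{\tg}^2-\mathfrak{a}^2+|\B V|_{\tg}^2 .
\]

\begin{lemma}[Coerciveness]\label{L:COERCIVE}
$\Q[V]$ is a positive definite quadratic form in $\pp V$.
\end{lemma}

\begin{proof}
The Cauchy--Schwarz inequality gives $|\mathfrak{a}|\le(1-\nu^2)|M|_{\tg}$. Thus $\Q[V]\ge0$, and $\Q[V]=0$ forces $|M|_{\tg}=|\B V|_{\tg}=0$. In that case $YV$ is parallel to $n$ whenever $Y$ is tangent to the slices or equal to $\B$, and hence for every $Y$. Since $YV$ is spatial and $n^0\ne0$, we conclude that $YV=0$.
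\end{proof}

\subsection{The identity on the slices}
The current
\begin{equation}\label{E:J}
J:=V^\beta\big\{(\tp_\beta V^\alpha)\,\tp_\alpha-(\tp_\alpha V^\alpha)\,\tp_\beta\big\}
\end{equation}
is tangent to the slices. To record the terms in which derivatives fall on $\g$ or $n$, we define the vectorfields
\[
R_{\alpha\beta}:=[\tp_\alpha,\tp_\beta]+(\tdiv\tp_\alpha)\,\tp_\beta-(\tdiv\tp_\beta)\,\tp_\alpha ,
\]
the tensor $G_{\alpha\beta}:=V^\gamma\partial_\alpha\g_{\beta\gamma}$, and the scalar
\begin{equation}\label{E:JCOEFF}
\mathfrak{J}[V]:=-V^\beta R_{\alpha\beta}V^\alpha-\big\langle 2M+G,\;G-G^{\top}\big\rangle_{\tg}.
\end{equation}
By \eqref{E:DIVS}, the components of $R_{\alpha\beta}$ are linear in $\pp n$ and $\pp\g$.

\begin{lemma}[The Hodge identity on the slices]\label{L:BULK}
Let $\mathfrak{f}:=\dv V-\nu K_\alpha\B V^\alpha$. Then
\begin{equation}\label{E:BULK}
\Q[V]=\tdiv J+\tfrac12|dV_\flat|_{\tg}^2+|\B V|_{\tg}^2+2\mathfrak{a}\mathfrak{f}+\mathfrak{f}^2+\mathfrak{J}[V].
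\end{equation}
\end{lemma}

\begin{proof}
We apply the rule $\tdiv(fY)=Yf+f\tdiv Y$ to \eqref{E:J}. The second derivatives of $V$ combine into a commutator, and $(\tp_\alpha V^\beta)\tp_\beta V^\alpha=\langle M,M^\top\rangle_{\tg}$. Therefore
\[
\tdiv J=\langle M,M^\top\rangle_{\tg}-(\tp_\alpha V^\alpha)^2+V^\beta R_{\alpha\beta}V^\alpha .
\]
Since $\partial_\alpha V_\beta=M_{\alpha\beta}+G_{\alpha\beta}$, we have $dV_\flat=(M-M^\top)+(G-G^\top)$. Hence
\[
|M|_{\tg}^2-\langle M,M^\top\rangle_{\tg}=\tfrac12|M-M^\top|_{\tg}^2
=\tfrac12|dV_\flat|_{\tg}^2-\big\langle 2M+G,\;G-G^\top\big\rangle_{\tg}.
\]
Finally, $n=\nu\B-K$ and $\B_\alpha\pp V^\alpha=-\pp V^0=0$, so
\[
\tp_\alpha V^\alpha=\dv V+n_\alpha\,nV^\alpha=\dv V-K_\alpha(\nu\B-K)V^\alpha=\mathfrak{a}+\mathfrak{f}.
\]
These three identities and the definition of $\Q[V]$ give \eqref{E:BULK}.
\end{proof}

\subsection{The identity on the lateral faces}
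On a lateral face $\Hy$ we define the current
\begin{equation}\label{E:I}
I:=|\sV|^2X+V_Z\sV .
\end{equation}
It is tangent to $\Hy$, and $I\tau=\phi\,|\sV|^2$. We also define the following quadratic form in $V$, which contains no derivatives of $V$:
\begin{equation}\label{E:H}
\mathfrak{H}[V]:=|\sV|^2\hdiv X+(X\sg^{\alpha\beta})V_\alpha V_\beta
-2V_\alpha\sV X^\alpha-V^\alpha\sV Z_\alpha+V_ZV^\alpha\sdiv\spa_\alpha .
\end{equation}

\begin{lemma}[The boundary term]\label{L:BOUNDARY}
On every lateral face,
\begin{equation}\label{E:BOUNDARY}
\g(Z,J)+\hdiv I=2\,dV_\flat(X,\sV)+\mathfrak{H}[V].
\end{equation}
\end{lemma}

\begin{proof}
We insert $\tp_\alpha=\spa_\alpha+Z_\alpha Z$ into \eqref{E:J}. The two terms containing $ZV$ cancel, which leaves
\[
\g(Z,J)=Z_\alpha\sV V^\alpha-V_Z\spa_\alpha V^\alpha
=\sV(V_Z)-V^\alpha\sV Z_\alpha-V_Z\spa_\alpha V^\alpha .
\]
Since $\sV=V^\alpha\spa_\alpha$ is tangent to the leaves, the product rule gives
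\[
\hdiv I=X|\sV|^2+|\sV|^2\hdiv X+\sV(V_Z)+V_Z\spa_\alpha V^\alpha+V_ZV^\alpha\sdiv\spa_\alpha .
\]
In the sum of these two identities, derivatives of $V$ occur only in $X|\sV|^2+2\sV(V_Z)$. By \eqref{E:FLAT} and \eqref{E:X}, we have $V_Z=-X^\alpha V_\alpha$. Therefore
\[
X|\sV|^2+2\sV(V_Z)
=2\big(\sV^\alpha XV_\alpha-X^\alpha\sV V_\alpha\big)+(X\sg^{\alpha\beta})V_\alpha V_\beta-2V_\alpha\sV X^\alpha .
\]
The expression in the first parentheses is $dV_\flat(X,\sV)$.
\end{proof}

\section{The exterior derivatives of $\Omega_\flat$ and $S_\flat$}
\label{S:WEDGE}

For a spatial vectorfield $Y$, let $\star Y:=\frac12\epsilon_{ijk}Y^i\,\theta^j\wedge\theta^k$.

\begin{proposition}[The wedge formula]\label{P:WEDGE}
For a solution of \eqref{E:EULER} and $V\in\{\Omega,S\}$, we have $dV_\flat=\mathfrak{A}^{(V)}$, where
\begin{align}
\mathfrak{A}^{(\Omega)}&:=-2\,d\ln c\wedge\Omega_\flat
+c^{-2}\big\{e^{\rho}\star\mathcal{C}+2\Omega^a\,dt\wedge dv^a-\chi\,\epsilon_{ijk}S^j\,dv^i\wedge\theta^k\big\},
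\label{E:AOMEGA}\\
\mathfrak{A}^{(S)}&:=-2\,d\ln c\wedge S_\flat .
\label{E:AS}
\end{align}
\end{proposition}

\begin{proof}
By \eqref{E:FLAT}, $dV_\flat=-2\,d\ln c\wedge V_\flat+c^{-2}d(V^k\theta^k)$. By \eqref{E:DF} and $\B s=0$, we have $S^k\theta^k=ds$, which proves \eqref{E:AS}.

For $\Omega$, we use \eqref{E:DF} together with $d\theta^k=dt\wedge dv^k$ and $\theta^a\wedge\theta^k=\epsilon_{bak}\star\partial_b$. This gives
\[
d(\Omega^k\theta^k)=\star\curl\Omega+dt\wedge\big\{(\B\Omega^k)\,\theta^k+\Omega^a\,dv^a\big\}.
\]
We substitute for $\curl\Omega$ from \eqref{E:MODIFIED} and for $\B\Omega$ from Lemma~\ref{L:TRANSPORT}. By \eqref{E:ANTISYM}, $\Omega^a\partial_av^k=\Omega^a\partial_kv^a$, so the stretching term contributes $dt\wedge(\Omega^a\partial_av^k)\theta^k=\Omega^a\,dt\wedge dv^a$. Hence
\[
d(\Omega^k\theta^k)=e^{\rho}\star\mathcal{C}+2\Omega^a\,dt\wedge dv^a
-\chi\big\{dt\wedge((\B v)\times S)^k\theta^k+\star(S^a\partial_av-S\dv v)\big\}.
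\]
The expression in braces is a single wedge product. Indeed, \eqref{E:DF} and $\epsilon_{ijk}\epsilon_{bak}=\delta_{ib}\delta_{ja}-\delta_{ia}\delta_{jb}$ give
\begin{equation}\label{E:KEY}
\begin{split}
\epsilon_{ijk}S^j\,dv^i\wedge\theta^k
&=\epsilon_{ijk}(\B v^i)S^j\,dt\wedge\theta^k+\epsilon_{ijk}\epsilon_{bak}S^j(\partial_av^i)\star\partial_b\\
&=dt\wedge((\B v)\times S)^k\theta^k+\star(S^a\partial_av-S\dv v).
\end{split}
\end{equation}
This proves \eqref{E:AOMEGA}.
\end{proof}

\section{The structure of the boundary error terms}
\label{S:STRUCTURE}

On a lateral face, let $\Phi:=(\Psi,\pp\tau,Z,z)$, regarded as an array of scalar functions.

\begin{theorem}[Only tangential derivatives appear]\label{T:STRUCTURE}
For a solution of \eqref{E:EULER}, the following hold on every lateral face $\Hy$.
\begin{enumerate}
\item $\mathfrak{H}[V]$ is a sum of terms of the form $\mathrm{f}(\Phi)\,V^\alpha V^\beta\,\up\Phi$, with $\mathrm{f}$ smooth.
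\item We have
\begin{align}
2\mathfrak{A}^{(S)}(X,\sS)&=-4S_Z\,\sS\ln c-4|\sS|^2X\ln c,\label{E:HS}\\
2\mathfrak{A}^{(\Omega)}(X,\sO)&=-4\Omega_Z\,\sO\ln c-4|\sO|^2X\ln c
+4c^{-2}\Omega^a\big(X^0\,\sO v^a-\sO^0\,Xv^a\big)\label{E:HOMEGA}\\
&\quad+2c^{-2}e^{\rho}(\star\mathcal{C})(X,\sO)
-2c^{-2}\chi\,\epsilon_{ijk}S^j\big\{\theta^k(\sO)\,Xv^i-\theta^k(X)\,\sO v^i\big\}.\notag
\end{align}
In particular, both quantities are linear in $(\up\Psi,\mathcal{C})$, with coefficients that are smooth functions of $(\Phi,\Omega,S)$.
\item If $\Hy$ is null, then $z$ is a smooth function of $(\Psi,\pp\tau,Z)$, so it can be omitted from $\Phi$.
\end{enumerate}
\end{theorem}

\begin{proof}
The function $\phi$ and the components of $\g$, $n$, $\sg$, $\spa_\alpha$ and $X$ are smooth functions of $\Phi$. In \eqref{E:H}, expanded by \eqref{E:DIVS} and \eqref{E:DIVX}, they are differentiated only along $X$ and $\spa_\alpha$. This proves (1). For (2), we evaluate \eqref{E:AOMEGA} and \eqref{E:AS} on the pair $(X,\sV)$ and use $V_\flat(X)=-V_Z$. For (3), the normal to a null face is parallel to $n\mp Z$ for one choice of sign. Then $\g(X,n\mp Z)=0$ gives $z=\pm(n^0\mp Z^0)^{-1}$.
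\end{proof}

\section{The main theorem}
\label{S:MAIN}

Let $\W$ be an arbitrary function on $\M$. For $V\in\{\Omega,S\}$, we set
\[
\mathfrak{f}_{(V)}:=\mathfrak{d}_{(V)}-\nu K_\alpha\mathfrak{B}_{(V)}^\alpha,\qquad
\mathfrak{C}^{(V)}:=2(K_\alpha KV^\alpha)\,\mathfrak{f}_{(V)},\qquad
\mathfrak{D}^{(V)}:=\mathfrak{f}_{(V)}^2 .
\]
The bulk and lateral error terms are
\begin{align}
\mathfrak{E}[V]&:=\W\Big\{\tfrac12|\mathfrak{A}^{(V)}|_{\tg}^2+|\mathfrak{B}_{(V)}|_{\tg}^2
+\mathfrak{C}^{(V)}+\mathfrak{D}^{(V)}+\mathfrak{J}[V]\Big\}-J\W,\label{E:E}\\
\mathfrak{F}[V]&:=\W\Big\{\mathfrak{H}[V]+2\mathfrak{A}^{(V)}(X,\sV)\Big\}+I\W .\label{E:F}
\end{align}
Apart from their occurrence inside $\mathcal{C}$ and $\mathcal{D}$, derivatives of $V$ enter $\mathfrak{E}[V]$ only through $\mathfrak{C}^{(V)}$, $\mathfrak{J}[V]$ and $J\W$, and they do so linearly. Theorem~\ref{T:STRUCTURE} describes $\mathfrak{F}[V]$, and the remaining term $I\W$ is a tangential derivative of the weight.

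\begin{theorem}[The localized integral identities]\label{T:MAIN}
Consider a solution of \eqref{E:EULER} on an admissible region $\M$, and let $V\in\{\Omega,S\}$. Then, with sums taken over the lateral faces,
\begin{equation}\label{E:GENERAL}
\begin{split}
&\int_{\M}\W q^{-1}\Q[V]\,d\varpi_{\g}
+\sum_{\Hy}\Big\{\int_{\Sp^+}\W\phi\,|\sV|^2\,d\varpi_{\sg}-\int_{\Sp^-}\W\phi\,|\sV|^2\,d\varpi_{\sg}\Big\}\\
&\qquad=\int_{\M}q^{-1}\mathfrak{E}[V]\,d\varpi_{\g}+\sum_{\Hy}\int_{\Hy}\mathfrak{F}[V]\,d\varpi_{\sg}\,d\tau .
\end{split}
\end{equation}
In particular, let $\M$ be of the first class, with spacelike or null lateral boundary. Let $\M_{\tau'}$ and $\Hy_{\tau'}$ be the parts of $\M$ and $\Hy$ where $\tau\le\tau'$. Then $\phi=z\,\B\tau>0$, and for $\tau'\in[0,T]$,
\begin{equation}\label{E:MAIN}
\begin{split}
&\int_{\M_{\tau'}}\W q^{-1}\Q[V]\,d\varpi_{\g}+\int_{\Sp_{\tau'}}\W\phi\,|\sV|^2\,d\varpi_{\sg}\\
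&\qquad=\int_{\Sp_0}\W\phi\,|\sV|^2\,d\varpi_{\sg}
+\int_{\M_{\tau'}}q^{-1}\mathfrak{E}[V]\,d\varpi_{\g}
+\int_{\Hy_{\tau'}}\mathfrak{F}[V]\,d\varpi_{\sg}\,d\tau .
\end{split}
\end{equation}
\end{theorem}

\begin{proof}
We multiply \eqref{E:BULK} and \eqref{E:BOUNDARY} by $\W$, and we substitute for $\B V$, $\dv V$ and $dV_\flat$ from Lemma~\ref{L:TRANSPORT} and Proposition~\ref{P:WEDGE}. This gives
\[
\W\Q[V]=\tdiv(\W J)+\mathfrak{E}[V]\quad\text{in }\M,\qquad
\g(Z,\W J)=\mathfrak{F}[V]-\hdiv(\W I)\quad\text{on }\Hy .
\]
We integrate the first identity over each slice and then in $\tau$. By the divergence theorem and \eqref{E:COAREA},
\[
\int_{\M}q^{-1}\big\{\W\Q[V]-\mathfrak{E}[V]\big\}\,d\varpi_{\g}
=\sum_{\Hy}\int_{\Hy}\g(Z,\W J)\,d\varpi_{\sg}\,d\tau .
\]
The second identity, \eqref{E:STOKESH} and $I\tau=\phi|\sV|^2$ now give \eqref{E:GENERAL}. Applying \eqref{E:GENERAL} to $\M_{\tau'}$ gives \eqref{E:MAIN}, and $\phi>0$ by \eqref{E:ZPOSITIVE}.
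\end{proof}

\begin{corollary}[The localized gain of a derivative]\label{C:ESTIMATE}
On a region of the first class, for $V\in\{\Omega,S\}$ and $\tau'\in[0,T]$,
\begin{align*}
\int_{\M_{\tau'}}|\pp V|^2+\int_{\Sp_{\tau'}}|\sV|^2
&\le C\int_{\Sp_0}|\sV|^2
+C\int_{\M_{\tau'}}\big(|\pp\Psi|^2+|\mathcal{C}|^2+\mathcal{D}^2+|V|^2\big)\\
&\quad+C\int_{\Hy_{\tau'}}\big(|\up\Psi|^2+|\mathcal{C}|^2+|V|^2\big).
\end{align*}
The constant $C$ depends only on the equation of state, on bounds for $\pp^2\tau$ and $\up(Z,z)$, and on a compact set that contains the values of $(\Phi,\Omega,S)$ and on which $c>0$, $z>0$ and $d\tau$ is timelike.
\end{corollary}

\begin{proof}
We take $\W=1$ in \eqref{E:MAIN}. By Lemma~\ref{L:COERCIVE} and compactness, $\Q[V]\ge C^{-1}|\pp V|^2$. With $A:=|\pp\Psi|+|\mathcal{C}|+|\mathcal{D}|+|V|$, formula \eqref{E:E} and Theorem~\ref{T:STRUCTURE} give
\[
|\mathfrak{E}[V]|\le CA\,(A+|\pp V|),\qquad
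|\mathfrak{F}[V]|\le C|V|\,(|V|+|\up\Psi|+|\mathcal{C}|).
\]
Young's inequality absorbs the term containing $|\pp V|$.
\end{proof}

The last two integrals are of the type controlled by wave and transport energies and their fluxes, including when $\Hy$ is null. The resulting Gronwall argument is carried out in \cite[Section~9]{AS}, and we do not repeat it. Together with Theorems~\ref{T:STRUCTURE} and \ref{T:MAIN}, the next section completes the proof of Theorem~\ref{T:ROUGH}.

\section{The identities on double-null regions}
\label{S:DOUBLENULL}

Let $u$ and $\uu$ have linearly independent null gradients, with $\B u>0$ and $\B\uu>0$. Suppose that
\[
\M=\{1\le u\le U,\ 0\le\uu\le\uU\}
\]
is compact and is foliated by the closed surfaces $\Sp_{u,\uu}$ on which $u$ and $\uu$ are both constant. Then $\tau:=u+\uu$ is an acoustical time function, and $\M$ is admissible with four lateral faces.

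Let $Z_*$ be the unit normal to $\Sp_{u,\uu}$ in the slices that satisfies $Z_*\uu=-Z_*u>0$. We define the positive functions
\[
\underline{\zeta}:=\frac{Z_*\uu}{\B\uu},\qquad
\zeta:=-\frac{Z_*u}{\B u},\qquad
m:=(\zeta+\underline{\zeta})\,\B\tau .
\]
On the level sets of $\uu$, let $\mathfrak{F}_{\mathrm{in}}[V]$ be \eqref{E:F} computed with $(Z,z)=(Z_*,\underline{\zeta})$. On the level sets of $u$, let $\mathfrak{F}_{\mathrm{out}}[V]$ be \eqref{E:F} computed with $(Z,z)=(-Z_*,\zeta)$. Both have the structure described in Theorem~\ref{T:STRUCTURE}.

\begin{theorem}[The double-null identities]\label{T:DOUBLENULL}
For a solution of \eqref{E:EULER} on $\M$ and $V\in\{\Omega,S\}$, let
\[
\mathbb{P}(u,\uu):=\int_{\Sp_{u,\uu}}\W m\,|\sV|^2\,d\varpi_{\sg}.
\]
Then
\begin{align*}
\int_{\M}\W q^{-1}\Q[V]\,d\varpi_{\g}+\mathbb{P}(U,\uU)
&=\mathbb{P}(U,0)+\mathbb{P}(1,\uU)-\mathbb{P}(1,0)+\int_{\M}q^{-1}\mathfrak{E}[V]\,d\varpi_{\g}\\
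&\quad+\Big(\int_{\{\uu=\uU\}}-\int_{\{\uu=0\}}\Big)\mathfrak{F}_{\mathrm{in}}[V]\,d\varpi_{\sg}\,du\\
&\quad+\Big(\int_{\{u=U\}}-\int_{\{u=1\}}\Big)\mathfrak{F}_{\mathrm{out}}[V]\,d\varpi_{\sg}\,d\uu .
\end{align*}
\end{theorem}

\begin{proof}
Using $z=Zf/\B f$ with $f=u$ or $f=\uu$, we find the following data on the four faces:
\[
\begin{array}{c|c|c|c}
\text{face}&(Z,z)&\Sp^-&\Sp^+\\ \hline
\uu=\uU&(Z_*,\underline{\zeta})&\Sp_{1,\uU}&\Sp_{U,\uU}\\
u=U&(-Z_*,\zeta)&\Sp_{U,0}&\Sp_{U,\uU}\\
\uu=0&(-Z_*,-\underline{\zeta})&\Sp_{1,0}&\Sp_{U,0}\\
u=1&(Z_*,-\zeta)&\Sp_{1,0}&\Sp_{1,\uU}
\end{array}
\]
Both $\phi$ and $\mathfrak{F}[V]$ change sign when $(Z,z)$ is replaced by $(-Z,-z)$. Inserting the table into \eqref{E:GENERAL} gives the identity.
\end{proof}

\appendix

\section{Comparison with the formulas of Abbrescia and Speck}
\label{A:COMPARISON}

This appendix is not used in the preceding sections. It shows that Theorems~\ref{T:MAIN} and \ref{T:DOUBLENULL} give the identities of \cite[Theorems~8.1 and 10.6]{AS} term by term, once the following misprints in the March 2020 version are corrected.
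\begin{enumerate}
\item In the entropy identity of Theorem~8.1, the integrals over spheres should contain $\sS$ instead of $\sO$.
\item In $\underline{\mathfrak{H}}[V]$, the term $-2V_\alpha\sV\B^\alpha$ needs the factor $\underline{z}$, and the term $V^\alpha Z^\beta\sV\g_{\alpha\beta}$ needs the opposite sign; see \eqref{E:CORRECTED}. The corresponding terms in Theorem~10.6 need the same corrections.
\end{enumerate}

\begin{remark}
The lists of differentiated quantities in \cite[Theorem~7.2]{AS} omit the derivative along the generator of $\pp\tau$ in the null case, and of the generator itself in the spacelike case. These derivatives occur in their formulas as in ours, through the derivative of $\phi=z\B\tau$ along the generator. They are tangential, and they are included in $\up\Phi$.
\end{remark}

We treat regions of the first class. The double-null case is the null case of the same computation, applied with the pairs $(Z_*,\underline{\zeta})$ and $(-Z_*,\zeta)$.

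\subsection{The dictionary}
In \cite{AS}, our $n$ and $z$ are called $\hat N$ and $\underline{z}$, and $N:=\nu n$. The generator $\uH$ is tangent to $\Hy$, orthogonal to $\Sp_\tau$, and normalized by $\uH t=1$. Further,
\[
\underline{h}:=-\g(\uH,N)>0,\qquad \underline{\iota}:=\frac{1}{\uH\tau},\qquad
\breve{\uH}:=\underline{\iota}\,\uH,\qquad
\underline{E}:=\B-\frac{Z}{z}=\frac{\uH}{\underline{h}}+\Theta ,
\]
where $\Theta$ is tangent to $\Sp_\tau$. Since $N_\flat=-d\tau/\B\tau$, we have $\underline{h}\,\underline{\iota}=1/\B\tau$. Therefore
\[
\frac{\underline{z}}{\underline{h}\,\underline{\iota}}=\phi,\qquad X=z\underline{E}=\phi\,\breve{\uH}+z\Theta .
\]
So the coefficients on the spheres agree. The same is true, directly from the definitions, of $q$, of $\Q$ evaluated on the gradient of a spatial vectorfield, of $\mathfrak{B}$, $\mathfrak{C}$ and $\mathfrak{D}$, and of the weight terms $-J\W$ and $I\W$. Their $\underline{\mathfrak{H}}_{(2)}[S]$ is \eqref{E:HS}. Their two-forms $\mathfrak{A}$ are \eqref{E:AOMEGA} and \eqref{E:AS} in components. This follows from \eqref{E:KEY} and the identities
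\[
\epsilon(\cdot,\cdot,\B,Y)=\star Y,\qquad \epsilon(\cdot,\cdot,Y,Y')=dt\wedge(Y\times Y')^k\theta^k
\]
for spatial $Y$ and $Y'$. Three terms remain.

\subsection{The term $\mathfrak{J}_{(Coeff)}$}
From $\tp_\alpha=\partial_\alpha+n_\alpha n$ and \eqref{E:DIVS},
\begin{align*}
[\tp_\alpha,\tp_\beta]&=(\tp_\alpha n_\beta-\tp_\beta n_\alpha)\,n
+(n_\beta\tp_\alpha n^\delta-n_\alpha\tp_\beta n^\delta)(\tp_\delta-n_\delta n),\\
\tdiv\tp_\alpha&=n_\alpha\tp_\beta n^\beta+\tfrac12\tg^{\beta\gamma}\tp_\alpha\g_{\beta\gamma},\qquad
n_\delta\tp_\alpha n^\delta=-\tfrac12n^\beta n^\gamma\tp_\alpha\g_{\beta\gamma}.
\end{align*}
Substituting these into \eqref{E:JCOEFF} gives the eight lines of their $\mathfrak{J}_{(Coeff)}$. The first part of the commutator gives lines 1 and 4. Its second part and the two divergences give lines 2, 3, 5 and 7. The inner product in \eqref{E:JCOEFF} gives lines 6 and 8.

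\subsection{The term $\underline{\mathfrak{H}}[V]$}
Since $\breve{\uH}\tau=1$ and $\Theta\tau=0$,
\[
\hdiv X=\breve{\uH}\phi+\tfrac12\phi\,\sg^{\alpha\beta}\mathcal{L}_{\breve{\uH}}\sg_{\alpha\beta}+\Theta z+z\sdiv\Theta .
\]
Hence the first two terms of \eqref{E:H} are the four terms of $\underline{\mathfrak{H}}[V]$ that contain $\breve{\uH}$ or $\Theta$. The last term of \eqref{E:H} appears there unchanged. Since $V_\alpha\B^\alpha=0$, the other two are
\begin{equation}\label{E:CORRECTED}
-2V_\alpha\sV X^\alpha-V^\alpha\sV Z_\alpha
=-2z\,V_\alpha\sV\B^\alpha+V_\alpha\sV Z^\alpha-V^\alpha Z^\beta\sV\g_{\alpha\beta}.
\end{equation}

\subsection{The term $\underline{\mathfrak{H}}_{(1)}[\Omega]$}
The terms without an explicit factor $p_{;s}$ are those of \eqref{E:HOMEGA} without $\chi$. To compare the others, we define
\[
F(Y,Y'):=\epsilon(\underline{E},\sO,Y,Y'),\qquad
D_a:=\partial_a+\uN_a\B,\qquad
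\widehat{Y}:=Y+\g(Y,\uN)\B .
\]
The vectorfields $D_a$ and $\widehat{Y}$ are tangent to $\Hy$, and $F$ vanishes on pairs of tangent vectors. In \cite{AS}, $D_a$ is written as $P_a\uH+W_{(a)}$. We also set
\[
w^i:=-c^2D_i\rho-\varrho^{-1}p_{;s}S^i,\qquad
\Lambda:=D_av^a-\g(w,\uN),\qquad
\underline{\nu}^2:=-\g(\uN,\uN).
\]
After division by $2zc^{-2}\chi$, their remaining terms add up to
\begin{equation}\label{E:THEIRS}
\beta\Lambda-F(w,\widehat{S})-F(\B,S^aD_av),\qquad
\beta:=\operatorname{sgn}\big(F(\uN,\widehat{S})\big)\,c^3\,
\frac{\underline{h}+\underline{\eta}^2}{\sqrt{\underline{h}^2+\underline{\eta}^2\nu^2}}\,\sqrt{\Gamma}.
\end{equation}
Here $\underline{\eta}^2:=\g(\uH,\uH)$. Writing $\widehat{S}=b\uH+S'$ with $S'$ tangent to $\Sp_\tau$, the quantity $\Gamma$ is the Gram determinant of $\sO$ and $Y_*:=b\Theta-S'/\underline{h}$.

Every vector $Y$ tangent to $\Hy$ equals $\theta^a(Y)D_a$, so $dv^i=(D_av^i)\theta^a$ on $\Hy$. The computation \eqref{E:KEY} then shows that the last term of \eqref{E:HOMEGA}, divided by $2zc^{-2}\chi$, is
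\[
F(\B,S)\,D_av^a-F(\B,S^aD_av).
\]
Since $F(\widehat{w},\widehat{S})=0$, we have $-F(w,\widehat{S})=\g(w,\uN)F(\B,S)$. Hence \eqref{E:THEIRS} exceeds our expression by $\{\beta-F(\B,S)\}\Lambda$. It remains to show that this product vanishes.

\emph{The null case.} The momentum equation reads $\B v=w+(\B\rho)(\uN-\B)$. The mass equation then gives
\[
\B\rho=\g(\B v,\uN)-D_av^a=(1-\underline{\nu}^2)\B\rho-\Lambda .
\]
Thus $\Lambda=-\underline{\nu}^2\B\rho=0$.

\emph{The spacelike case.} The vector $\uN-\underline{\nu}^2\B$ is tangent to $\Hy$, so $F(\uN,\widehat{S})=\underline{\nu}^2F(\B,S)$. On the other hand, $\underline{E}\wedge\widehat{S}=Y_*\wedge\uH+\Theta\wedge S'$ and $|\det\g|=c^{-6}$, so
\[
|F(\uN,\widehat{S})|=c^3\,\underline{\nu}\,\underline{\eta}\,\sqrt{\Gamma}.
\]
Finally, the conditions $\g(\uN,\uH)=0$ and $\uN t=1$ give $\uN=(\underline{h}\,\uH+\underline{\eta}^2N)/(\underline{h}+\underline{\eta}^2)$. It follows that
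\[
\frac{\underline{\eta}}{\underline{\nu}}=\frac{\underline{h}+\underline{\eta}^2}{\sqrt{\underline{h}^2+\underline{\eta}^2\nu^2}},
\]
and therefore $\beta=F(\B,S)$. This completes the comparison.

\begin{thebibliography}{AS26}

\bibitem[AS]{AS}
L.~Abbrescia and J.~Speck,
\emph{Remarkable localized integral identities for $3D$ compressible Euler flow and the double-null framework},
arXiv:2003.02815 (2020); Arch. Ration. Mech. Anal. (2025).

\bibitem[AS22]{AS22}
L.~Abbrescia and J.~Speck,
\emph{The emergence of the singular boundary from the crease in $3D$ compressible Euler flow},
arXiv:2207.07107 (2022).

\bibitem[AS26]{AS26}
L.~Abbrescia and J.~Speck,
\emph{The emergence of the Cauchy horizon from the crease for $3D$ compressible Euler flow},
arXiv:2609.03101 (2026).

\bibitem[BF]{BF}
N.~Besse and U.~Frisch,
\emph{Geometric formulation of the Cauchy invariants for incompressible Euler flow in flat and curved spaces},
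arXiv:1701.01592 (2017).

\bibitem[Ch]{Ch}
D.~Christodoulou,
\emph{The formation of shocks in 3-dimensional fluids},
EMS Monographs in Mathematics, European Mathematical Society, Z\"urich, 2007.

\bibitem[Gr]{Gr}
P.~Grisvard,
\emph{Elliptic problems in nonsmooth domains},
Pitman, Boston, 1985.

\bibitem[Kl]{Kl}
S.~Klainerman,
\emph{The null condition and global existence to nonlinear wave equations},
Lectures in Appl. Math. \textbf{23}, Amer. Math. Soc., 1986, 293--326.

\bibitem[LS]{LS}
J.~Luk and J.~Speck,
\emph{The hidden null structure of the compressible Euler equations and a prelude to applications},
arXiv:1610.00743 (2016).

\bibitem[Sp]{Sp}
J.~Speck,
\emph{A new formulation of the $3D$ compressible Euler equations with dynamic entropy: remarkable null structures and regularity properties},
Arch. Ration. Mech. Anal. \textbf{234} (2019); arXiv:1701.06626.

\end{thebibliography}

\end{document}
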